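\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[Fenchel-Nielsen coordinates without an upper bound]{Fenchel-Nielsen coordinates for asymptotically conformal deformations without an upper bound on the cuffs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be an infinite hyperbolic surface with a geodesic pants decomposition. For cuffs of bounded length, Alessandrini, Liu, Papadopoulos, Su and Sun found the Fenchel-Nielsen coordinates of the quasiconformal Teichm\"uller space $T_{qc}(X)$, and \v Sari\'c found those of the little Teichm\"uller space $T_0(X)$. We determine the coordinates of both spaces for an arbitrary pants decomposition. The criterion is that certain exponential means of shears have bounded, respectively vanishing, oscillation. The oscillation estimates the extremal dilatation and the boundary dilatation with universal constants. We also prove that, on a surface without boundary, the earlier descriptions fail for every pants decomposition that is not upper bounded.
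\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complete hyperbolic surface of infinite type whose boundary is empty or a union of closed geodesics. Let $\mathcal{P}=\{\alpha_n\}$ be the cuffs of a decomposition of $X$ into geodesic pairs of pants, which may have punctures. The decomposition is called {\it upper bounded} if the lengths $l_n(X)$ of the cuffs are bounded from above. We do not assume this.

The points of the (reduced) {\it quasiconformal} Teichm\"uller space $T_{qc}(X)$ are the quasiconformal maps from $X$ to surfaces of the same kind, modulo homotopy and isometries of the target. The {\it little} Teichm\"uller space $T_0(X)$ is formed by the classes that contain an {\it asymptotically conformal} map, that is, a map whose Beltrami coefficient tends to zero as we leave the compact subsets of $X$.

Gluing pairs of pants with lengths $l_n>0$ and twists $t_n\in\mathbb{R}$ produces a marked surface $Y$, which need not be complete. Twists are signed distances, normalized by $0\leq t_n(X)<l_n(X)$, and a boundary cuff has no twist. The sequence $\{(l_n,t_n)\}$ {\it represents a point} of $T_{qc}(X)$, or of $T_0(X)$, if $Y$ is complete and its marking is homotopic to a quasiconformal, or an asymptotically conformal, map.

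Suppose that $\mathcal{P}$ is upper bounded. Extending work of Shiga \cite{Shiga}, Alessandrini, Liu, Papadopoulos, Su and Sun \cite{ALPSS} showed that $T_{qc}(X)$ is then given by
\begin{equation}\label{eq:bounded}
\sup_n\Big(\Big|\log\frac{l_n}{l_n(X)}\Big|+|t_n-t_n(X)|\Big)<\infty ,
\end{equation}
and \v Sari\'c \cite[Theorem 1]{Sar16} showed that $T_0(X)$ is given by
\begin{equation}\label{eq:vanishing}
\Big|\log\frac{l_n}{l_n(X)}\Big|+|t_n-t_n(X)|\to 0 .
\end{equation}
The later work of Ya\c sar \cite{Yasar} keeps the upper bound. However, surfaces as simple as $\mathbb{C}-\mathbb{Z}^2$ have no upper bounded decomposition. \v Sari\'c and Whitney \cite{SW} point out that the Fenchel-Nielsen coordinates of the Teichm\"uller space are not known for such surfaces, and they use shears instead when there is a bounded ideal triangulation. Basmajian and \v Sari\'c \cite{BS} studied the special case of flute surfaces with rapidly increasing cuffs. We treat all pants decompositions.

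To state the result, cut each pair of pants into two ideal triangles by three geodesics, one for each pair of its ends. At a cuff, these geodesics spiral in the direction that keeps the pants on the right. Together with the cuffs they form a lamination $\lambda$, which we lift to the hyperbolic plane $\HH$. (If $X$ has boundary, we first double $X$, $Y$ and $\lambda$.) Two triangles $T,T^*$ have a shear $\sigma_Y(T,T^*)$, which is an explicit function of finitely many $l_n$ and $t_n$ (cf. Lemma \ref{lem:shears}).

The three spikes of each triangle are foliated by horocyclic segments of length at most $1$. A {\it horocyclic arc} is an oriented arc in a leaf of the resulting foliation for $X$ that is transverse to $\lambda$ and has its endpoints on $\lambda$. Its subarcs are also required to end on $\lambda$. If the arc $c$ crosses a triangle $T$, let $w(T)$ be the length of the crossing, and put $\eps(T)=1$ or $-1$ according as the spike points to the left or to the right of $c$. Define a function $S$ on these triangles, up to an additive constant, by
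$$
S(T^*)-S(T)=\sigma_Y(T,T^*)-\sigma_X(T,T^*)\quad\text{when $T$ precedes $T^*$.}
$$
For a subarc $I\subset c$ and $\eps=\pm1$, put
$$
|I|_\eps=\sum w(T),\qquad m_\eps(I)=\eps\log\Big(\frac{1}{|I|_\eps}\sum w(T)e^{\eps S(T)}\Big),
$$
where both sums are over the triangles crossed by $I$ with $\eps(T)=\eps$. Finally, set
$$
\osc(c)=\operatorname{diam}\big\{m_\eps(I):\ I\subset c,\ \eps=\pm1,\ |I|_\eps\geq\tfrac14\big\},\qquad \omega_n=\sup_c\osc(c),
$$
where $c$ runs over the horocyclic arcs of length at most $6$ whose projections meet a pair of pants adjacent to $\alpha_n$. The arcs and the weights $w(T)$ depend only on $X$. Each $\omega_n$ is a function of finitely many Fenchel-Nielsen coordinates of $Y$. We prove

\vskip .2 cm

\noindent {\bf Theorem 1.} {\it Let $\mathcal{P}$ be an arbitrary geodesic pants decomposition of $X$. A sequence $\{(l_n,t_n)\}$ represents a point of $T_0(X)$ if and only if
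$$
\omega_n\to 0\quad\text{as } n\to\infty ,
$$
and it represents a point of $T_{qc}(X)$ if and only if $\sup_n\omega_n<\infty$.}

\vskip .2 cm

\noindent {\bf Remark 1.} The completeness of $Y$ is part of the conclusion. For an upper bounded $\mathcal{P}$ the two conditions are equivalent to (\ref{eq:vanishing}) and (\ref{eq:bounded}) by the theorems quoted above, which are not used in our proof.

\vskip .2 cm

\noindent {\bf Remark 2.} The model for the criterion is the fan condition of \v Sari\'c \cite{Sar10} for shears on the Farey tessellation (see \cite{FH} for the asymptotic theory). That condition compares sums of exponentials of shears along a single horocycle, so only one sign $\eps$ occurs. Here an arc can pass through arbitrarily many fans of both signs. The use of the barycentric extension also follows \cite{Sar10}. The horocyclic foliation and the shears are due to Thurston \cite{Th} and Bonahon \cite{Bon}.

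\vskip .2 cm

For $Y\in T_{qc}(X)$, let $K(Y)$ be the infimum of the maximal dilatations of the maps in the class of $Y$. The {\it boundary dilatation} $H(Y)$ is the same infimum when we may discard a compact subset of $X$. Theorem 1 has a quantitative form.

\vskip .2 cm

\noindent {\bf Theorem 2.} {\it There is an increasing function $\Psi:[0,\infty)\to[0,\infty)$ with $\Psi(x)=O(x)$ as $x\to0$, independent of $X$ and $\mathcal{P}$, such that every $Y\in T_{qc}(X)$ satisfies
\begin{gather*}
\log K(Y)\leq\Psi(\sup_n\omega_n),\qquad \sup_n\omega_n\leq\Psi(\log K(Y)),\\
\log H(Y)\leq\Psi(\limsup_n\omega_n),\qquad \limsup_n\omega_n\leq\Psi(\log H(Y)).
\end{gather*}}

Thus near the base point, which is arbitrary, $\sup_n\omega_n$ gives the Teichm\"uller distance up to a universal factor.

It is natural to ask whether (\ref{eq:bounded}) and (\ref{eq:vanishing}) remain valid under some weaker hypothesis on the cuffs. Particular decompositions for which the Fenchel-Nielsen and Teichm\"uller distances behave differently appear in \cite{ALPS}. We show that, for surfaces without boundary, the hypothesis cannot be weakened at all.

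\vskip .2 cm

\noindent {\bf Theorem 3.} {\it Assume that $X$ has no boundary (punctures are allowed). If $\mathcal{P}$ is not upper bounded, then some sequence satisfying {\rm(\ref{eq:vanishing})} does not represent a point of $T_{qc}(X)$. Hence each of the descriptions {\rm(\ref{eq:bounded})} and {\rm(\ref{eq:vanishing})} is valid if and only if $\mathcal{P}$ is upper bounded.}

\vskip .2 cm

Nor is it enough, in general, to insert weights into (\ref{eq:vanishing}). No condition on the numbers $l_n$ and $|t_n-t_n(X)|$ describes $T_0(X)$ or $T_{qc}(X)$ in the following example.

\vskip .2 cm

\noindent {\bf Proposition 1.} {\it Let $X$ be the tight flute surface with $l_n(X)=2\log(n+1)$ and $t_n(X)=0$, and let $l_n=l_n(X)$. The twists $t_n=(-1)^n/\sqrt n$ represent a point of $T_0(X)$, while the twists $t_n=1/\sqrt n$ do not represent a point of $T_{qc}(X)$.}

\section{The shears and the horocyclic paths}

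A quasiconformal map of surfaces with boundary extends to their doubles. Conversely, the map that we construct between the doubles commutes with the reflections, so it restricts to the original surfaces. An arc and its mirror image have the same oscillation. We therefore assume that $X=\HH/\Gamma$.

The lifts of the cuffs are the only non-isolated leaves of $\lambda$. On each side of such a lift the nearby leaves form a {\it fan}, that is, they have a common endpoint. Since $X$ is complete, a bounded subset of $\HH$ meets finitely many lifts of cuffs, and a bounded neighborhood of a pair of pants meets finitely many pairs of pants. We write $p\to\infty$ when the projection of $p\in\HH$ leaves every finite union of pairs of pants. Every point of $\HH$ is within distance $1$ of $\lambda$, so the set $V$ of endpoints of leaves is dense in $\partial\HH$.

The universal cover of $Y$ is a convex subset of $\HH$. The marking assigns to each leaf $g$ a leaf $g'$ for $Y$, and this assignment is induced by an equivariant map $h:V\to\partial\HH$. The map $h$ is injective and preserves the cyclic order, because any finite subset of $V$ comes from a finite union of pairs of pants.

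Let $g,g^*$ be leaves and $p\in g$. A triangle $T$ separating $g$ from $g^*$ has an entry side and an exit side, and we call their common endpoint the tip. The {\it horocyclic path} from $p$ to $g^*$ crosses the region between these two sides along a horocycle centered at the tip, for each such $T$. It is a finite union of horocyclic segments, one for each fan. We define $w(T)$, $\eps(T)$ and $|I|_\eps$ as before. The path is a horocyclic arc exactly when $w(T)\leq 1$ for all $T$.

The number $\eps(T)\log w(T)$ is the signed distance, positive to the left, from the path to the point where the inscribed circle of $T$ touches the entry side. The same is true for the exit side. If $T$ precedes $T^*$, their {\it shear} is
$$
\sigma(T,T^*)=\eps(T^*)\log w(T^*)-\eps(T)\log w(T).
$$
It depends only on the two triangles, it is symmetric, and it is additive along a path. {\it Sliding} $p$ a distance $\rho$ to the left along $g$ multiplies each $w(T)$ by $e^{-\eps(T)\rho}$. Hence sliding does not change the means $m_\eps(I)$ of a given function $S$.

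A {\it probe} at $p\in\lambda$ is a horocyclic arc that starts at $p$ and has length in $[1,2]$. The horocyclic foliation can be followed indefinitely, since a bounded set meets finitely many lifts of cuffs, and each triangle contributes length at most $1$. Hence there are probes on both sides of $p$, and each shorter arc extends to a probe. A probe $c$ has $|c|_\eps\geq1/2$ for some $\eps$.

Let $\phi$ be an orientation preserving isometry that sends the endpoints of $g$ to the corresponding endpoints of $g'$. A horocyclic path $c$ from $p\in g$ corresponds to a horocyclic path $c'$ for $Y$ from $\phi(p)$, with crossings of lengths $w'(T)$. The function
$$
S^\phi(T)=\eps(T)\log\frac{w'(T)}{w(T)}
$$
is one of the allowed choices of $S$. It does not depend on $p\in g$ or on the exit side of $T$. Moving $\phi(p)$ to the left by $\rho$ subtracts $\rho$ from it. For this choice of $S$ we have
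\begin{equation}\label{eq:mean}
|I'|_\eps=|I|_\eps\, e^{\eps m_\eps(I)} .
\end{equation}
In particular the sums defining $m_\eps(I)$ converge.

We now express the shears in the Fenchel-Nielsen coordinates. For a pair of pants with boundary lengths $l_1>0$ and $l_2,l_3\geq0$, put $s_{ij}=(l_i+l_j-l_k)/2$, where $\{i,j,k\}=\{1,2,3\}$, and
$$
\kappa=\frac{s_{12}}2+\frac12\log\frac{\sinh^2(l_1/2)\cosh(s_{23}/2)}{\cosh(s_{12}/2)\cosh(s_{13}/2)\cosh((l_1+l_2+l_3)/4)} .
$$
The twist $t_n$ is the signed distance between the feet of two chosen lifts of seams, one on each side of a lift of $\alpha_n$. On each side, number the ends of the pants so that $\alpha_n$ is the first and the chosen seam runs to the second. One leaf of $\lambda$ joins the same two lifted ends as the seam. The {\it reference triangle} is the triangle adjacent to this leaf on the side away from the lift of $\alpha_n$.

\begin{lemma}\label{lem:shears}
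The shear across the leaf joining the $i$-th and $j$-th ends of a pair of pants is $s_{ij}$. The shear between the two reference triangles of $\alpha_n$ is $t_n+\kappa+\kappa^*$, where $\kappa$ and $\kappa^*$ belong to the two sides of $\alpha_n$.
\end{lemma}

\begin{proof}
In the upper half-plane, let the first cuff lift to $(0,\infty)$ with the pants on the right. The fan consists of the leaves $(x_k,\infty)$, where $0<x_k<x_{k+1}$ and $x_{k+2}=e^{l_1}x_k$. So the two shears at this cuff add up to $l_1$, and likewise they add up to $0$ at a puncture. These three equations give the first claim.

Let the reference triangle be $(x_0,x_1,\infty)$, let $b=x_1-x_0$, and let the second end lift to $(x_0,x_0^*)$, with $x_0^*=x_0$ for a puncture. We have $x_2-x_0=b(1+e^{s_{13}})$. In the coordinate $1/(z-x_0)$, the holonomy of the second end is an affine map with factor $e^{-l_2}$ that sends $-e^{s_{12}}/b$ to $1/b$. Its fixed point corresponds to $x_0^*$. Hence
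$$
x_0=b\,\frac{1+e^{s_{13}}}{e^{l_1}-1},\qquad
x_0^*=x_0+b\,\frac{1-e^{-l_2}}{1+e^{-s_{23}}}=b\,\frac{(1+e^{s_{12}})(1+e^{s_{12}+s_{13}+s_{23}})}{e^{s_{12}}(1+e^{s_{23}})(e^{l_1}-1)} .
$$
The foot of the seam has height $\sqrt{x_0x_0^*}=be^{-\kappa}$. Thus the horocyclic path from the foot crosses the reference triangle with $w=e^{\kappa}$. The other side is the same after a rotation by $\pi$, and the second claim follows.
\end{proof}

In a double, the mirror leaves have the opposite shears, and a triangle spiraling to the boundary has shear $0$ with its mirror image. By additivity, every shear is a finite signed sum of the numbers in Lemma \ref{lem:shears}.

Next, let $c$ be a horocyclic path of length $\ell$ in {\it normal position}: it starts at $i$ on the leaf $(0,\infty)$ and heads to the right. Let $u(s)$ and $v(s)$ be the lengths of the parts of $c([0,s])$ with $\eps=1$ and $\eps=-1$. Define $G(s)\in SL_2(\mathbb{R})$ by
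\begin{equation}\label{eq:ode}
G=\begin{pmatrix}A_1&B_1\\B_2&A_2\end{pmatrix},\qquad dG=G\,dM,\qquad M=\begin{pmatrix}0&u\\v&0\end{pmatrix},\qquad G(0)=\mathrm{Id}.
\end{equation}
The maps $z\mapsto z+s$ and $z\mapsto z/(sz+1)$ move $i$ at unit speed along the horocycles centered at $\infty$ and $0$. Hence $c(s)=G(s)(i)$, and the geodesic orthogonal to $c$ at $c(s)$ has endpoints $x$ and $1/y$, where $x=B_1/A_2$ and $y=B_2/A_1$. The entries of $G$ are nondecreasing and at most $e^\ell$, with $A_1,A_2\geq1$, $B_1\geq u$ and $B_2\geq v$. Also $1-xy=1/(A_1A_2)$. Differentiation gives
\begin{equation}\label{eq:uv}
du=A_2^2\,dx,\quad dv=A_1^2\,dy,\quad d\log A_2=\frac{y\,dx}{1-xy},\quad d\log A_1=\frac{x\,dy}{1-xy}.
\end{equation}
Finally, the last leaf $g^*$ of the path satisfies
\begin{equation}\label{eq:sinh}
\sinh d(i,g^*)=\frac{x+y}{1-xy}=A_1B_1+A_2B_2\geq\ell .
\end{equation}

\section{The Fenchel-Nielsen coordinates for $T_0(X)$ and $T_{qc}(X)$}

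From now on $C$ denotes a universal constant, and $\Psi$ denotes a universal continuous increasing function on $[0,\infty)$ with $\Psi(x)=O(x)$ as $x\to0$. Both may change from line to line, and any further dependence is indicated. To bound a quantity by $\Psi(x)$ it suffices to bound it by some increasing function of $x$, and by $Cx$ for small $x$.

\begin{lemma}\label{lem:necessary}
If $f:X\to Y$ is $K$-quasiconformal and has dilatation at most $H$ outside a compact set, then $\sup\omega_n\leq\Psi(\log K)$ and $\limsup\omega_n\leq\Psi(\log H)$.
\end{lemma}

\begin{proof}
The equations (\ref{eq:uv}) assign a pair $(u,v)$ to any continuous nondecreasing curve $(x,y)$ from the origin in the region $\{x,y\geq0,\ xy<1\}$. This assignment commutes with reparametrization. For the curves in a fixed compact part of the region it is Lipschitz in the supremum norm. To see this, apply twice the inequality
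$$
\Big|\int F_1\,dx_1-\int F_2\,dx_2\Big|\leq\|F_1-F_2\|_\infty\|x_1\|_\infty+2\|F_2\|_\infty\|x_1-x_2\|_\infty ,
$$
which holds for nondecreasing $F_2\geq0$ by integration by parts.

Let $c$ be a horocyclic arc of length at most $6$ in normal position. Its curve $(x,y)$ lies in a fixed compact part of the region. Normalize the lift of $f$ to fix $0,1,\infty$. Its boundary map extends $h$, and we use the same letter for it. The curve $(\tilde x,\tilde y)=(h(x),1/h(1/y))$ is a reparametrization of the curve of $c'$, because only one of $x,y$ varies in each fan. So the associated pair $(\tilde u,\tilde v)$ has increments $|I'|_{1}$ and $|I'|_{-1}$ over a subarc $I$.

The boundary maps of normalized $K$-quasiconformal maps form a compact family of homeomorphisms, and they are within $C\log K$ of the identity in the spherical metric (cf. \cite{Ahl}). If $|I|_1\geq1/4$, then $x$ increases by at least $e^{-12}/4$ on $I$. By compactness and (\ref{eq:uv}), the increment of $\tilde u$ lies between two positive constants depending only on $K$. For $K\leq2$, the Lipschitz property gives $|\tilde u-u|\leq C\log K$. The same holds for $v$. By (\ref{eq:mean}) we get $|m_\eps(I)|\leq\Psi(\log K)$ whenever $|I|_\eps\geq1/4$, which proves the first claim.

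Now take arcs $c_k\to\infty$ with $\osc(c_k)\to\limsup\omega_n$, and normalize as above for each $k$. A subsequence of the lifts converges uniformly in the spherical metric. On each compact subset of $\HH$ their dilatations are eventually at most $H$, so the limit is $H$-quasiconformal. The above estimate for the increments of $(\tilde u,\tilde v)$ applies to the limit map and the curve of $c_k$, with $H$ in place of $K$. By the Lipschitz property, replacing the limit map by the $k$-th lift changes these increments by $o(1)$. The second claim follows.
\end{proof}

For the converse we approximate $h$, as seen from each point of $\lambda$, by an isometry. For every $p\in\lambda$ choose a probe $c_p$ at $p$ and a sign $\eps_p$ with $|c_p|_{\eps_p}\geq1/2$, equivariantly under $\Gamma$. Among the isometries $\phi$ for the leaf through $p$, let $\phi_p$ be the one for which the mean $m_{\eps_p}(c_p)$ of $S^\phi$ is zero. We write $S^p$ and $m^p_\eps$ for the resulting function and its means. If $c$ starts at $p$, then $c'$ starts at $\phi_p(p)$.

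\begin{lemma}\label{lem:main}
Assume that $\sup\omega_n\leq\Omega<\infty$. Let $c$ be a horocyclic arc from $p$, and let $I\subset c$ be a subarc.
\begin{enumerate}
\item[(a)] If $c$ has length at most $4$ and $|I|_\eps\geq1/4$, then $|m^p_\eps(I)|\leq2\Omega$.
\item[(b)] If $q$ is on the leaf through $p$, then $\phi_p^{-1}\phi_q$ translates along this leaf by at most $4\Omega\lceil 2d(p,q)\rceil$.
\end{enumerate}
If $c$ has length at most $2$, then also:
\begin{enumerate}
\item[(c)] If $c$ ends at $q$, then $c'$ ends within distance $4\Omega$ of $\phi_q(q)$.
\item[(d)] If $|I|_\eps>0$, then $|m_\eps^p(I)|\leq\Omega(10+8k)$, where $k=\max\{0,-\log(4|I|_\eps)\}$.
\item[(e)] $\big||c'|_\eps-|c|_\eps\big|\leq\Psi(\Omega)$ for both signs $\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Reversing an arc changes the signs of $\eps$, of $S$ and of the means. If $c$ and $c_p$ leave $p$ on opposite sides, they form an arc of length at most $6$, and so $|m^p_\eps(I)|\leq\Omega$. Otherwise compare both of them with a probe on the opposite side.

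(b) We may assume $d(p,q)\leq1/2$. The translation length is the absolute value of the constant $S^p-S^q$. Slide $c_p$ so that it starts at $q$. Each $w(T)$ changes by a factor of at most $e^{1/2}<2$. If the new path is a horocyclic arc, then (a) at $q$ bounds the constant by $2\Omega$. Otherwise let $T$ be the first triangle with new crossing length $w>1$. Follow the new path up to $T$, and then cross $T$ through the spike at the other end of its entry side. This crossing has length $1/w>1/2$, and we obtain a horocyclic arc from $q$ of length at most $4$. The arc $c_p$ also crosses $T$ with length greater than $1/2$. Applying (a) to the two crossings gives $|S^p(T)|,|S^q(T)|\leq2\Omega$.

(c) Continue $c$ by a probe at $q$. On this probe, $|S^p-S^q|$ is the distance in question. By (a) at $p$ and at $q$, it is at most $4\Omega$.

(d) Let $q$ be the initial point of $I$. Slide $I$ a distance $k$ in the direction that increases $|I|_\eps$. If $k>0$, the result has $\eps$-length $1/4$ and its other crossings have become shorter. In any case it is a horocyclic arc of length at most $9/4$ to which (a) applies. By (b) we get $|m^q_\eps(I)|\leq2\Omega+4\Omega(2k+1)$. By (c), passing from $q$ to $p$ adds at most $4\Omega$.

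(e) We may assume $|c|_\eps>0$. Take $I=c$ in (d), so that $|c|_\eps\leq2e^{-k}$. For $\Omega\leq1/16$, equation (\ref{eq:mean}) gives
$$
\big||c'|_\eps-|c|_\eps\big|\leq2e^{-k}\,\Omega(10+8k)\,e^{(10+8k)/16}\leq C\Omega .
$$
It remains to bound $|c'|_\eps$ in terms of $\Omega$ when $\Omega$ is large. By extending $c$ we may assume that it is a probe, and by (a) we may assume that $|c|_\eps<1/4$. Then $|c|_{-\eps}>3/4$.

Slide $c$ in steps of size at most $1/2$ until its $\eps$-length is $1/4$. This gives horocyclic arcs $c=c_0,c_1,\dots$ of length at most $9/4$, starting at points $q_0,q_1,\dots$. Let $\hat c_j$ be $c_j$ if its length is at least $1$, and an extension of $c_j$ to a probe otherwise. Let $j\geq1$ be the first index with $|\hat c_j|_\eps\geq1/4$. Then $|\hat c_{j-1}|_{-\eps}>3/4$. Applying (a) to these two arcs, we obtain
$$
|c_j'|_\eps\leq3e^{2\Omega},\qquad |c_{j-1}'|_{-\eps}\leq3e^{2\Omega}.
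$$
By (b), the path $c_j'$ is obtained by sliding $c_{j-1}'$ a distance at most $1/2+4\Omega$. The product of the two lengths $|\cdot|_\eps$ and $|\cdot|_{-\eps}$ is invariant under sliding. Therefore
$$
|c'|_\eps\,|c'|_{-\eps}=|c_j'|_\eps\,|c_j'|_{-\eps}\leq15e^{8\Omega}.
$$
Since $|c'|_{-\eps}\geq\frac34e^{-2\Omega}$ by (a), we conclude that $|c'|_\eps\leq20e^{10\Omega}$.
\end{proof}

For an orientation preserving isometry $\gamma$, let $\|\gamma\|_p=\min\|\pm\gamma-\mathrm{Id}\|$, where we use the operator norm in coordinates with $p=i$. Let $d_p$ be the chordal metric on $\partial\HH$ in the disk model centered at $p$. Replacing $p$ by $q$ changes $\|\cdot\|_p$ and $d_p$ by a factor of at most $e^{d(p,q)}$. In the metric $d_p$, the map $\gamma$ is $(1+\|\gamma\|_p)^2$-bi-Lipschitz and moves points by at most $C\|\gamma\|_p$.

\begin{lemma}\label{lem:frames}
If $\sup\omega_n\leq\Omega$, and $p,q\in\lambda$ satisfy $d(p,q)\leq R$, then
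$$
\|\phi_p^{-1}\phi_q\|_p\leq\Psi_R(\Omega).
$$
If only $\limsup\omega_n<\Omega$, then this estimate and Lemma \ref{lem:main} hold for $p$ outside the preimage of a finite union of pairs of pants.
\end{lemma}

\begin{proof}
If $p$ and $q$ are on one leaf, use Lemma \ref{lem:main}(b). Suppose next that they are joined by a horocyclic arc $c$ of length at most $2$. Put $c$ and $c'$ in normal position, so that $\phi_p=\mathrm{id}$. Parametrize $c'$ by the parameter of $c$, affinely in each triangle, and let $\tilde M,\tilde G$ be its matrices from (\ref{eq:ode}). Lemma \ref{lem:main}(e), applied to the initial subarcs of $c$, gives $\|\tilde M-M\|\leq\Psi(\Omega)$. The total variations of $\tilde G$ and $G^{-1}$ are therefore bounded in terms of $\Omega$. Integrating by parts in
$$
\tilde GG^{-1}-\mathrm{Id}=\int\tilde G\,d(\tilde M-M)\,G^{-1},
$$
we get $\|\tilde GG^{-1}-\mathrm{Id}\|\leq\Psi(\Omega)$. At the end of the arc, $\tilde GG^{-1}$ sends $q$ to the endpoint of $c'$, and it sends the leaf through $q$ to the corresponding leaf. By Lemma \ref{lem:main}(c), it differs from $\phi_q$ by a translation of at most $4\Omega$ along this leaf. This settles the second case.

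In general, the horocyclic path from $p$ to the leaf through $q$ has length at most $\sinh R$ by (\ref{eq:sinh}). At most $\sinh R$ of its crossings have length $w>1$. Replace each of them by a move of length $\log w\leq R$ along the entry side toward the tip, a crossing of length $1$, and a move back along the exit side. Cut the rest of the path into horocyclic arcs of length at most $2$, and finish by moving to $q$ along its leaf. This joins $p$ to $q$ by a number of steps of the two kinds above, with the number and the lengths of the steps bounded in terms of $R$. The estimate follows by composition.

The proofs have used the bound on $\osc$ only for arcs meeting a leaf that passes within a distance $C(R)$ of $p$. Each leaf projects into a single pair of pants. This gives the last statement.
\end{proof}

We recall the properties of the barycentric extension $\mathrm{ex}(h)$ of an orientation preserving circle homeomorphism $h$, due to Douady and Earle \cite{DE}. It is a diffeomorphism of the disk, and it is natural under all isometries. Its Beltrami coefficient at a point depends continuously on $h$ in the uniform topology. If $h$ is quasisymmetric, then $\mathrm{ex}(h)$ is quasiconformal with dilatation bounded in terms of the quasisymmetry constant. We also need
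\begin{equation}\label{eq:DE}
|\mu_{\mathrm{ex}(h)}(0)|\leq C\|h-\mathrm{id}\|_\infty .
\end{equation}
Indeed, $\zeta=\mathrm{ex}(h)(z)$ is defined by the vanishing of
$$
\frac1{2\pi}\int_{|\xi|=1}\frac{h(\xi)-\zeta}{1-\bar\zeta h(\xi)}\,\frac{1-|z|^2}{|z-\xi|^2}\,|d\xi| .
$$
For $|z|,|\zeta|\leq1/2$, this function differs from $(z-\zeta)/(1-\bar\zeta z)$ by $O(\|h-\mathrm{id}\|_\infty)$ in the $C^2$ norm. The implicit function theorem gives (\ref{eq:DE}) for $h$ near the identity, and otherwise (\ref{eq:DE}) is trivial.

\vskip .2 cm

\noindent {\it Proof of Theorems 1 and 2.}
Lemma \ref{lem:necessary} gives the necessity of both conditions in Theorem 1, and the two upper bounds for $\omega_n$ in Theorem 2. It also shows that each $\omega_n$ is finite for every sequence $\{(l_n,t_n)\}$. Indeed, $\omega_n$ depends on finitely many coordinates, and changing finitely many coordinates of $X$ is a quasiconformal deformation. So $\omega_n\to0$ implies $\sup\omega_n<\infty$. Assume from now on that $\Omega=\sup\omega_n<\infty$.

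Given $p\in\lambda$, $\xi\in\partial\HH$ and $R>0$, let $q=q(p,\xi,R)$ be a point of $\lambda$ within distance $1$ of the point at distance $R$ from $p$ on the ray to $\xi$. Let $\xi^*$ be the point opposite to $\xi$ as seen from $p$. Taking $p=i$, $\xi=0$, $\xi^*=\infty$ and comparing $d_q$ with $d_{ie^{-R}}$, we find
\begin{equation}\label{eq:visual}
d_q(\xi,\xi^*)\geq\frac2e,\qquad d_p(\zeta,\xi)\leq2e^{2-R}\,\frac{d_q(\zeta,\xi)}{d_q(\zeta,\xi^*)}\quad(\zeta\in\partial\HH).
\end{equation}

{\it Step 1: $h$ is quasisymmetric.} For $q\in\lambda$, put $c_q$ and $c_q'$ in normal position. Let $V_q\subset V$ consist of $0$, $\infty$ and one endpoint of the last leaf of $c_q$, namely $x$ if $\eps_q=1$ and $1/y$ if $\eps_q=-1$. Both paths have $\eps_q$-length at least $1/2$. Their total lengths are at most $2$ and $2+\Psi(\Omega)$. By the bounds on the entries of $G$, the points of $V_q$ are pairwise at $d_q$-distance at least a universal $\delta_0>0$. Likewise their images under $\phi_q^{-1}h$ are pairwise at $d_q$-distance at least some $\delta(\Omega)>0$.

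Extend $h$ from $V$ to $\partial\HH$ by one-sided limits. As $V$ is dense, the extension is injective and preserves the cyclic order. Consider the endpoints of two geodesics that meet orthogonally at a point $z$, and take $p\in\lambda$ with $d(p,z)\leq1$. The endpoints cut $\partial\HH$ into four intervals. Each interval $J$ contains a $d_p$-ball of universal radius, say with center $\xi$. Let $q=q(p,\xi,R)$. Two points of $V_q$ are at $d_q$-distance at least $\delta_0/2$ from $\xi^*$. By (\ref{eq:visual}), both lie in $J$ when $R$ is a large universal constant. By Lemma \ref{lem:frames}, their images under $\phi_p^{-1}h=(\phi_p^{-1}\phi_q)\phi_q^{-1}h$ are separated in $d_p$ by a positive amount depending only on $\Omega$.

Since this holds for all four intervals, the cross-ratio of the images of the four endpoints stays in a compact set of nondegenerate values depending only on $\Omega$. Normalize $h(\infty)=\infty$ and take the endpoints $x-t,x,x+t,\infty$. We obtain a constant $Q=Q(\Omega)$ with
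$$
\frac1Q\leq\frac{h(x+t)-h(x)}{h(x)-h(x-t)}\leq Q\qquad(x\in\mathbb{R},\ t>0).
$$
An increasing function with this property has no jumps and is unbounded in both directions. Hence $h$ is a quasisymmetric homeomorphism.

In particular $h(V)$ is dense. The convex universal cover of $Y$ is therefore all of $\HH$, and $Y$ is complete. The map $F=\mathrm{ex}(h)$ descends to a quasiconformal map $X\to Y$ in the class of the marking, with dilatation bounded in terms of $\Omega$. This proves the statement about $T_{qc}(X)$.

{\it Step 2: the linear estimate.} For $p\in\lambda$ put
$$
\eta(p)=\sup_{\xi\in\partial\HH}d_p(\phi_p^{-1}h(\xi),\xi).
$$
Let $q=q(p,\xi,R)$. One endpoint of the leaf through $q$ is at $d_q$-distance at least $1$ from $\xi^*$, so it is within $4e^{2-R}$ of $\xi$ in $d_p$. This endpoint is fixed by $\phi_q^{-1}h$. By Lemma \ref{lem:frames}, the map $\phi_p^{-1}h$ moves it by at most $\Psi_R(\Omega)$. Since $\xi$ is arbitrary and $h$ preserves the cyclic order,
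$$
\eta(p)\leq C\big(e^{-R}+\Psi_R(\Omega)\big).
$$
Choosing first $R$ and then a universal $\Omega_0>0$, we get $\eta\leq1/e$ whenever $\Omega\leq\Omega_0$.

Assume $\Omega\leq\Omega_0$, and now take $q=q(p,\xi,5)$ and $\zeta=\phi_q^{-1}h(\xi)$. Then $d_q(\zeta,\xi)\leq\eta(q)\leq1/e$, and (\ref{eq:visual}) gives $d_p(\zeta,\xi)\leq2e^{-2}\eta(q)$. By Lemma \ref{lem:frames}, the point $\phi_p^{-1}h(\xi)=\phi_p^{-1}\phi_q(\zeta)$ is within $C\Omega$ of $\zeta$. Therefore
\begin{equation}\label{eq:bootstrap}
\eta(p)\leq\frac12\sup_{d(p,q)\leq6}\eta(q)+C\Omega .
\end{equation}
Thus $\sup\eta\leq C\Omega$. By (\ref{eq:DE}) and naturality, $|\mu_F(z)|\leq C\eta(p)$ when $d(z,p)\leq1$. Together with Step 1 this gives $\log K(Y)\leq\Psi(\Omega)$.

{\it Step 3: the behavior at infinity.} Let $\Omega_1>\limsup\omega_n$, and let $z_k\in\HH$ be points whose projections leave every compact set. After passing to a subsequence, either the projections converge to a puncture or $z_k\to\infty$.

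In the first case, choose the lifts and the coordinates so that $h(x+1)=h(x)+1$ and $\operatorname{Im}z_k\to+\infty$. Since $h(x)-x$ is bounded, the conjugates of $h$ by the affine maps sending $z_k$ to $i$ converge to the identity. Hence $\mu_F(z_k)\to0$.

In the second case, the last part of Lemma \ref{lem:frames} shows that the estimates of Steps 1 and 2 hold with $\Omega_1$ in place of $\Omega$ within any fixed distance of $z_k$, once $k$ is large. Compose $h$ with isometries so that $z_k=i$ and $0,1,\infty$ are fixed. As $h$ is quasisymmetric, a subsequence of these maps converges uniformly to a homeomorphism, and the limit is $Q(\Omega_1)$-quasisymmetric. So the upper limit of the dilatations of $F$ at $z_k$ is bounded in terms of $\Omega_1$. If $\Omega_1\leq\Omega_0$, then taking upper limits in (\ref{eq:bootstrap}) gives $\limsup_{p\to\infty}\eta(p)\leq C\Omega_1$, and so $\limsup|\mu_F(z_k)|\leq C\Omega_1$.

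Let $\Omega_1$ decrease to $\limsup\omega_n$. We obtain $\log H(Y)\leq\Psi(\limsup\omega_n)$. If $\omega_n\to0$, the same estimate shows that $F$ descends to an asymptotically conformal map.
{\it End of proof of Theorems 1 and 2.}

\section{The necessity of the upper bound}

In this section $X$ has no boundary. The first lemma is a form of the known fact that a quasisymmetric earthquake has a bounded measure (cf. \cite{Sar06}).

\begin{lemma}\label{lem:twist}
Let $l_n=l_n(X)$ and $t_n\geq t_n(X)$ for all $n$. If a geodesic segment of length at most $1/2$ crosses lifts of cuffs whose increments $t_n-t_n(X)$ add up to $\theta$, then $\sup\omega_n\geq\theta$.
\end{lemma}

\begin{proof}
Start at the first crossing point and take the horocyclic path to the last lift crossed. By (\ref{eq:sinh}) its length is less than $1$, so it is a horocyclic arc. Extend it by a probe at each end. By Lemma \ref{lem:shears}, the function $S$ changes only at the lifts of cuffs, where it increases by $t_n-t_n(X)$. So each mean on the last probe exceeds each mean on the first by at least $\theta$.
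\end{proof}

\noindent {\it Proof of Theorem 3.}
Let $N_n$ be the largest number of lifts of $\alpha_n$ crossed by a geodesic segment of length $1/2$. It is finite by the collar lemma. If $N_{n_k}\to\infty$ along a subsequence, add $N_{n_k}^{-1/2}$ to the twist of $\alpha_{n_k}$ and keep all other coordinates. Then (\ref{eq:vanishing}) holds, but $\sup\omega_n=\infty$ by Lemma \ref{lem:twist}. By Theorem 1, the sequence does not represent a point of $T_{qc}(X)$.

Assume now that $N_n\leq N$ for all $n$. Then a segment of length at most $2$ in a leaf of the horocyclic foliation crosses at most $4N$ lifts of each cuff. Choose cuffs $\alpha_{n_k}$ with lengths $L_k\to\infty$ such that the unions $W_k$ of their adjacent pairs of pants are at distance greater than $2$ from each other. Put $l_{n_k}=L_k+\Delta_k$ with $\Delta_k=\sqrt{L_k}$, and keep all other coordinates. Again (\ref{eq:vanishing}) holds. Suppose that $\Omega=\sup\omega_n<\infty$. We will bound $\Delta_k$ in terms of $N$ and $\Omega$, which is a contradiction. Fix a large $k$ and write $\alpha,L,\Delta,W$ without indices.

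Let $g$ be a lift of $\alpha$, and fix one side of it. Parametrize $g$ and $g'$ by arclength $\tau$, increasing to the left of the arcs that leave on this side. Let $\phi$ be the isometry with $\phi(g(\tau))=g'(\tau)$, and put $S=S^\phi$. Define $r(\tau)$ by $S^{g(\tau)}=S-r(\tau)$. Equivariance and Lemma \ref{lem:main}(b) give
\begin{equation}\label{eq:r}
r(\tau+L)=r(\tau)+\Delta,\qquad |r(\tau_1)-r(\tau_2)|\leq4\Omega\lceil2|\tau_1-\tau_2|\rceil .
\end{equation}
For each $\tau$ choose a probe $c_\tau$ at $g(\tau)$ on the fixed side. The probes do not meet the preimages of the other $W_j$.

We first count the values of $S$ on the probes. By Lemma \ref{lem:shears}, the shear across an isolated leaf changes by a multiple of $\Delta/2$. So modulo $\Delta/2$, the function $S$ is constant on each lift of a pair of pants, and its jump across a lift of a cuff depends only on the cuff. The jump vanishes except for the cuffs of $W$, of which there are at most five. Hence all values of $S$ on all the probes lie in a set $Z$ that is a union of at most $(4N+1)^5$ cosets of $\frac\Delta2\mathbb{Z}$. Moreover, $S$ is constant on each subarc that avoids the interior of the preimage $\tilde W$ of $W$.

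Next we show that most probes contain such a subarc of definite length. Let $c_\tau^1$ be the initial segment of $c_\tau$ of length $1$, and let $U$ be the union of the disjoint segments $c^1_\tau$ for $0\leq\tau<L$. In each spike the area element is $d\tau\,ds$, where $s$ is the horocyclic arclength. The projection of $U$ to $X$ is at most $4N$-to-one almost everywhere. Indeed, $g([0,L))$ projects injectively, so distinct points of $U$ in the orbit of $z$ give distinct crossings of lifts of $\alpha$ by the leaf segment of length $2$ centered at $z$. Therefore
$$
\int_0^L\operatorname{length}(c^1_\tau\cap\tilde W)\,d\tau\leq4N\operatorname{area}(W)\leq16\pi N .
$$
Call $\tau$ {\it good} if the integrand is at most $1/2$. The other parameters have measure at most $32\pi N<101N$ in each period. As $L$ is large, every interval of length $101N$ contains a good parameter.

A probe crosses $\partial\tilde W$ at most $16N$ times. If $\tau$ is good, then $c_\tau$ has a subarc $I$ outside the interior of $\tilde W$ with $|I|_\eps\geq1/(64N+4)$ for some $\eps$. On $I$ the function $S$ has a constant value in $Z$. By Lemma \ref{lem:main}(d), the distance from $r(\tau)$ to $Z$ is bounded in terms of $N$ and $\Omega$. By (\ref{eq:r}) the same holds for every $\tau$, with some bound $C_1=C_1(N,\Omega)$.

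On the other hand, (\ref{eq:r}) shows that each point of $[r(0),r(0)+\Delta]$ is within $4\Omega$ of a value of $r$. So the $(C_1+4\Omega)$-neighborhood of $Z$ covers the circle $\mathbb{R}/\frac\Delta2\mathbb{Z}$, and
$$
\Delta\leq4(4N+1)^5(C_1+4\Omega).
$$
This is the required contradiction.

The last sentence of the theorem follows from \cite{ALPSS} and \cite{Sar16}, because (\ref{eq:vanishing}) implies (\ref{eq:bounded}) and $T_0(X)\subset T_{qc}(X)$.
{\it End of proof of Theorem 3.}

\section{The twists on a flute surface}

A tight flute surface is the union of a pair of pants with cuff $\alpha_1$ and two punctures, and of pairs of pants $P_n$, $n\geq1$, with cuffs $\alpha_n,\alpha_{n+1}$ and one puncture. The condition $t_n(X)=0$ means that the seams between consecutive cuffs form a geodesic ray. We use the hexagon and pentagon formulas from \cite[Chapter 2]{Buser}.

\vskip .2 cm

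\noindent {\it Proof of Proposition 1.}
The distance $d_n$ between $\alpha_n$ and $\alpha_{n+1}$ satisfies
$$
\sinh^2\frac{d_n}2=\frac{1+\cosh((l_{n+1}-l_n)/2)}{2\sinh(l_n/2)\sinh(l_{n+1}/2)} ,
$$
so $d_n\sim4/n$. As $\sum d_n=\infty$, the surface $X$ is complete. For large $n$, the part of the ray that crosses the cuffs $\alpha_j$ with $n\leq j\leq1.1n$ has length less than $1/2$. The sum of $1/\sqrt j$ over these $j$ tends to infinity. By Lemma \ref{lem:twist} and Theorem 1, the twists $1/\sqrt n$ do not represent a point of $T_{qc}(X)$.

Now let $t_n=(-1)^n/\sqrt n$. An essential arc in $P_n$ with both endpoints on one cuff must cross the seam between the other two ends. Let $a$ be half the length of this cuff, and let $b$ be half the length of the other cuff. By the pentagon formula, the distance $\delta$ from the first cuff to that seam satisfies
$$
\sinh\delta\geq\frac{\cosh b}{\sinh a}\geq e^{b-a}\geq\frac23 .
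$$
So the arc has length greater than $1$.

Let $c$ be a horocyclic arc of length at most $6$ that meets only cuffs with indices at least $k\geq2$. By the above, it returns to the cuff it has just crossed at most $6$ times. Between such returns, the indices of the cuffs crossed form a monotone sequence of consecutive integers. Hence any difference of two values of $S$ on $c$ splits into at most $7$ alternating sums with monotone terms, each sum being at most $1/\sqrt k$ in absolute value. Thus $\osc(c)\leq7/\sqrt k$. For the arcs that define $\omega_n$ we can let $k\to\infty$ with $n$. So $\omega_n\to0$, and Theorem 1 gives a point of $T_0(X)$.
{\it End of proof of Proposition 1.}

\end{document}
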